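\documentclass{amsart}
\usepackage{amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\newcommand{\cgA}{\mathcal{A}}
\newcommand{\cgS}{\mathcal{S}}
\newcommand{\mmD}{\mathbb{D}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\Min}{\operatorname{Min}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\se}{\operatorname{se}}

\title[PLANAR POSETS AND MINIMAL ELEMENTS]{%
 Planar Posets with $t$ Minimal Elements\\
 Have Dimension at Most $t+O(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Trotter and Wang proved that the largest dimension of a planar poset
with $t\ge2$ minimal elements lies between $t+3$ and $2t+1$.  We
determine this value up to an additive constant by showing that every
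planar poset with $t$ minimal elements has dimension at most $t+2692$.
A simpler form of the argument improves the bound $2t+1$ for every
$t\ge12$.
\end{abstract}

\maketitle

\section{Introduction}

The \textit{dimension} $\dim(P)$ of a finite poset $P$, introduced by
Dushnik and Miller~\cite{DM}, is the smallest number of linear
extensions of $P$ whose intersection is $P$.  A poset is
\textit{planar} when it has an order diagram in which no two edges
cross.  Kelly~\cite{Kel} constructed planar posets of arbitrarily large
dimension, and much work has since gone into finding out what such
posets must look like.  They have large height~\cite{ST,JMW}, they
contain two long incomparable chains~\cite{HSTWW}, and, by recent work
of Blake, Hodor, Micek, Seweryn and Trotter~\cite{PD1,PD2}, they contain
large standard examples.

They also have many minimal elements.  Let $f(t)$ denote the largest
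dimension of a planar poset with $t$ minimal elements.  Trotter and
Moore~\cite{TM} showed in 1977 that $f(1)=3$.  Trotter and
Wang~\cite{TW} showed that $f(2)=5$ and that
\[
t+3\le f(t)\le 2t+1\qquad\text{for all } t\ge3.
\]
They left this gap open, and it is recorded again in~\cite{HSTWW}
and~\cite{BPSTT}.  As far as we know, neither bound has been improved.
The linear bound in terms of standard examples proved in~\cite{PD2}
does not improve it by itself: its leading coefficient is~$96$, and a
Kelly poset with $t$ minimal elements already contains a standard
example of order~$t$.

Our main theorem says that the lower bound is correct up to an additive
constant.

\begin{theorem}\label{thm:main}
If $P$ is a planar poset with $t$ minimal elements, then
$\dim(P)\le t+2692$.
\end{theorem}

The large constant comes from one application of~\cite{PD2}.  Without
that application we obtain the following weaker result, which is the
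better of the two for small $t$.

\begin{theorem}\label{thm:weak}
If $P$ is a planar poset with $t$ minimal elements and $1\le k\le t$,
then $\dim(P)\le t+k+3\lceil t/k\rceil$.
\end{theorem}

With $k=\lceil t/2\rceil$, this is less than $2t+1$ for all $t\ge12$.
With $k=\lceil\sqrt{3t}\,\rceil$ and $t\ge3$, it is at most
$t+2\sqrt{3t}+4$.

Our argument has features in common with the proof by Bir\'o, Bosek, Smith, Trotter, Wang
and Young~\cite{AFB} that a planar poset has dimension at most~$6$ when
all of its minimal elements are accessible from below.  They label
incomparable pairs by means of extreme minimal elements, and they
exclude alternating cycles by trapping witnessing paths in regions
bounded by other witnessing paths.  We consider an
arbitrary diagram, with access from below a horizontal line in place of
access from the exterior region.  Each relevant pair is labeled by a
side, left or right, and by one minimal element.  This gives about $2t$
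reversible sets.  The new point is that two minimal elements cannot be
in conflict on both sides, since they would then produce a region
which is not accessible from below the line.  The Nordhaus--Gaddum
inequality now saves the factor of~$2$.

Section~\ref{sec:prelim} collects the results we quote and some
elementary facts about diagrams.  Both theorems are proved in
Section~\ref{sec:proof}, and Section~\ref{sec:close} describes what
remains open.

\section{Background Material}\label{sec:prelim}

We write $\Min(P)$ for the set of minimal elements of $P$ and $\Inc(P)$
for the set of ordered incomparable pairs.  A set
$\cgS\subseteq\Inc(P)$ is \textit{reversible} if some linear extension
puts $b$ before $a$ for every $(a,b)\in\cgS$.  If $\Inc(P)$ is covered
by $d\ge1$ reversible sets, then $\dim(P)\le d$.  Pairs
$(a_1,b_1),\dots,(a_k,b_k)$ in $\Inc(P)$, with $k\ge2$, form a
\textit{strict alternating cycle} when $a_i\le b_j$ holds exactly for
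$j\equiv i+1\pmod k$.

\begin{lemma}[Trotter and Moore~\cite{TM}]\label{lem:ac}
A subset of $\Inc(P)$ is reversible if and only if it contains no strict
alternating cycle.
\end{lemma}

For $n\ge2$, the \textit{standard example} $S_n$ has minimal elements
$a_1,\dots,a_n$ and maximal elements $b_1,\dots,b_n$, with $a_i<b_j$
exactly when $i\ne j$.  No reversible set contains two of the pairs
$(a_i,b_i)$.  Let $\se(P)$ be the largest $n$ for which $P$ has a
subposet isomorphic to $S_n$, with $\se(P)=1$ if there is none.  We
quote three theorems.

\begin{theorem}[Trotter and Wang~\cite{TW}]\label{thm:TW}
A planar poset with $t$ minimal elements has dimension at most $2t+1$.
\end{theorem}

\begin{theorem}[Blake, Hodor, Micek, Seweryn and
Trotter~\cite{PD2}]\label{thm:se}
Every planar poset $P$ satisfies $\dim(P)\le96\se(P)+672$.
\end{theorem}

\begin{theorem}[Nordhaus and Gaddum~\cite{NG}]\label{thm:NG}
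A graph $G$ on $n$ vertices and its complement $\overline G$ satisfy
$\chi(G)+\chi(\overline G)\le n+1$.
\end{theorem}

\subsection{Paths in a Plane Diagram}

From now on, $P$ is a planar poset and $\mmD$ is a fixed diagram of $P$
without crossings.  Its edges are piecewise linear and strictly
ascending.  The vertical coordinate of a point $x$ is its
\textit{level} $h(x)$, and we may assume that distinct elements of $P$
have distinct levels.  The words ``lower'' and ``higher'' always refer
to levels.

A \textit{point} of $\mmD$ is an element of $P$ or a point on an edge.
A \textit{path} is an ascending curve contained in $\mmD$.  It may start
or end inside an edge, and it may be a single point.  We write $x\le y$
when there is a path from $x$ to $y$.  On the elements of $P$, this is
the order of $P$.

Points and paths are compared from left to right only at levels which
they share.  The words ``left of'' and ``right of'' are strict, and we
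add ``weakly'' to allow equality.  A point is \textit{between} two paths
if it lies on the closed horizontal segment joining their points at its
level.  The first statement below follows from continuity, and it
implies the other two.

\begin{proposition}\label{pro:paths}
Let $X$, $X'$ and $Y$ be paths.
\begin{enumerate}
\item If $X$ and $Y$ are disjoint, then their left-to-right order is the
same at all levels they share.
\item Suppose that $X$ and $X'$ start at the same point $v$ and that $Y$
starts at level at most $h(v)$.  If a point $y$ of $Y$ is between $X$
and $X'$, then $Y$ meets $X\cup X'$ at level at most $h(y)$.
\item Suppose that $X$ and $X'$ end at the same point $v$ and that $Y$ is
disjoint from both.  If $Y$ starts right of $X$ and left of $X'$, then
it stays so, and it ends lower than $v$.
\end{enumerate}
\end{proposition}

We will use the first statement without comment.

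For a point $x$, let $r(x)$ be the lowest minimal element with
$r(x)\le x$, and let $\lo(x)=h(r(x))$.  Let $\hi(x)$ be the largest
level of a point $y\ge x$.  If $x\le y$, then $\lo(y)\le\lo(x)$ and
$\hi(y)\le\hi(x)$.

\subsection{Left Pairs and Right Pairs}

Three sets of pairs can be reversed by looking only at levels.
Arguments of this kind appear in the treatment of enclosed pairs
in~\cite{TW,AFB}, and in~\cite{PD2}.  Let $\cgA_1$, $\cgA_2$ and
$\cgA_3$ consist of the pairs $(a,b)\in\Inc(P)$ with, respectively,
\[
h(b)<h(a),\qquad \hi(a)<h(b),\qquad h(a)<\lo(b).
\]

\begin{lemma}\label{lem:easy}
Each of $\cgA_1$, $\cgA_2$ and $\cgA_3$ is reversible.
\end{lemma}

\begin{proof}
Order the elements of $P$ by increasing $h$, by decreasing $\hi$, and by
decreasing $\lo$, breaking ties by increasing $h$.  These three orders
are linear extensions, and they reverse $\cgA_1$, $\cgA_2$ and $\cgA_3$,
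respectively.
\end{proof}

We call the remaining incomparable pairs \textit{hard}.  So a hard pair
$p=(a,b)$ satisfies
\[
\lo(b)\le h(a)<h(b)\le\hi(a).
\]
An \textit{up-path} of $p$ is a path which starts at $a$ and ends at
level $h(b)$.  A \textit{down-path} of $p$ is a path which starts at
level at most $h(a)$ and ends at $b$.  Both kinds exist.  An up-path $Z$
and a down-path $W$ are disjoint, since $a\not\le b$.  Therefore $a$ is
left of $W$ if and only if $Z$ ends left of $b$.  The first condition
does not involve $Z$ and the second does not involve $W$, so the outcome
depends only on $p$.  We call $p$ a \textit{left pair} when these
conditions hold, and a \textit{right pair} otherwise.  A path starting
at $a$ never meets a path ending at $b$, which gives the following.

\begin{proposition}\label{pro:left}
Let $p=(a,b)$ be a left pair.  Every path starting at $a$ is left of
every down-path of $p$, and every path ending at $b$ is right of every
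up-path of $p$.
\end{proposition}

Reflecting $\mmD$ in a vertical line exchanges left pairs and right
pairs.  Each definition and statement given below for left pairs is
also used, in its reflected form, for right pairs.

\section{Proof of our Main Theorem}\label{sec:proof}

List the minimal elements of $P$ from lowest to highest.  For an
interval $I$ in this list, let $P[I]$ be the subposet consisting of all
elements $x$ with $r(x)\in I$.  Since $\lo$ is monotone, $P[I]$ is
convex.  Its diagram is therefore part of $\mmD$, and so it is planar.
Its set of minimal elements is $I$.

We begin by reducing the problem to pairs whose second element can be
reached from below a fixed horizontal line.  This is a relative of the
singly constrained case studied in~\cite{ST,JMW,PD2}.  The reductions in
those papers lose a constant factor, which we cannot afford.

\medskip
\noindent
\textbf{Reduction.}\quad
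Split $\Min(P)$ into non-empty intervals $I_1,\dots,I_g$, numbered from
lowest to highest.  For $2\le i\le g$, let $\cgS_i$ be the set of hard
pairs $(a,b)$ with $a\in P[I_i]$ and $b\in P[I_1\cup\dots\cup I_{i-1}]$.
If every $P[I_i]$ has dimension at most $d$, and every $\cgS_i$ can be
covered by $d_i$ reversible sets, then
\begin{equation}\label{eqn:reduction}
\dim(P)\le d+2+\sum_{i=2}^g d_i.
\end{equation}

\begin{proof}
Arranging linear extensions of the subposets in the block order
$P[I_g]<\dots<P[I_1]$ produces a linear extension of $P$.  With $d$
linear extensions of this form, we can reverse all incomparable pairs
$(a,b)$ with $a\in P[I_i]$, $b\in P[I_j]$ and $j\ge i$.  When $j<i$, we
have $\lo(b)<\lo(a)\le h(a)$, so $(a,b)$ belongs to $\cgA_1$, $\cgA_2$
or $\cgS_i$.
\end{proof}

We will first show that $d_i=|I_i|+3$ is always possible, which is
enough for Theorem~\ref{thm:weak}.  Afterwards we will choose the
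intervals so that the extra~$3$ is paid only once.

\subsection{Anchors}

Let $p=(a,b)$ be a left pair, and let $z(p)$ be the right-most endpoint
of an up-path of $p$.  A path is \textit{admissible} for $p$ if it ends
at $z(p)$ and has a point at level $h(a)$ which is weakly left of $a$.
For example, there is an admissible path from $r(a)$ through $a$.  Fix
an admissible path $E(p)$ whose starting point is as low as possible.
This starting point is a minimal element, which we call the
\textit{anchor} of $p$ and denote by $\alpha(p)$.  Note that
\begin{equation}\label{eqn:anchor}
h(\alpha(p))\le\lo(a)\le h(a).
\end{equation}

\begin{proposition}\label{pro:anchor}
Let $p=(a,b)$ be a left pair.
\begin{enumerate}
\item A path which starts lower than $\alpha(p)$ and passes left of
$\alpha(p)$ is disjoint from $E(p)$.
\item Some up-path of $p$ is weakly right of $E(p)$ at all levels from
$h(a)$ to $h(b)$.
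\end{enumerate}
\end{proposition}

\begin{proof}
If a path as in~(1) meets $E(p)$, follow it to the first common point
and then continue along $E(p)$.  The result is weakly left of $E(p)$,
so it is admissible, and it starts lower than $\alpha(p)$.  This is a
contradiction.  For~(2), follow an up-path ending at $z(p)$ until it
first meets $E(p)$, and then continue along $E(p)$.
\end{proof}

Fix a real number $\eta$ which is not the level of an element of $P$.
An element $c$ is \textit{accessible} if $\lo(c)<\eta$.  We say that a
left pair $p=(a,b)$ \textit{traps} a minimal element $m'$ if there are
an accessible element $c$ and a point $y$, with $h(y)=h(c)<h(b)$, such
that:
\begin{enumerate}
\item[(T1)] $a\le c$, $m'\le y$ and $a\not\le y$.
\item[(T2)] $y$ is left of $c$, and $y$ is right of every up-path of $p$.
\end{enumerate}
See Figure~\ref{fig:trap}.  The point $y$ is between two paths starting
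at $a$, and no path ending at $y$ can meet either of them.  So
Proposition~\ref{pro:paths}(2) and~\eqref{eqn:anchor} give
\begin{equation}\label{eqn:trap}
h(m')\ge\lo(y)>h(a)\ge h(\alpha(p)).
\end{equation}

\begin{figure}
\begin{center}
\begin{tikzpicture}[scale=.75]
\draw[dashed] (-3,0)--(4,0) node[right] {$\eta$};
\draw[dotted] (-3,3.6)--(4,3.6);
\draw[dotted] (-3,5)--(4,5);
\draw[very thick] (0,.5)--(0,1.3)--(-2,3)--(-2,5);
\draw (0,1.3)--(1.5,2.6)--(1.5,3.6);
\draw (0,2.3)--(0,3.6)--(1.5,5);
\draw (3,-.6)--(3,3.9)--(1.5,5);
\draw (3,2)--(1.5,3.6);
\foreach \v in {(0,.5),(0,1.3),(-2,5),(1.5,3.6),(0,2.3),(0,3.6),(1.5,5),(3,-.6),(3,2)}
  \fill \v circle (2.2pt);
\node[left] at (0,.5) {$\alpha(p)$};
\node[right] at (0,1.2) {$a$};
\node[above] at (-2,5) {$z(p)$};
\node[left] at (-2,4.3) {$E(p)$};
\node[above right] at (1.5,3.6) {$c$};
\node[left] at (0,2.4) {$m'$};
\node[above left] at (0,3.6) {$y$};
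\node[above] at (1.5,5) {$b$};
\end{tikzpicture}
\end{center}
\caption{The left pair $p=(a,b)$ traps $m'$}
\label{fig:trap}
\end{figure}

\begin{lemma}\label{lem:cycle}
Let $p_i=(a_i,b_i)$, $1\le i\le k$, be a strict alternating cycle of
left pairs in which every $b_i$ is accessible.  Then some pair in the
cycle traps the anchor of another.
\end{lemma}

\begin{proof}
The elements $b_i$ are distinct, and we may assume that $b_1$ is the
highest.  Set $b_{k+1}=b_1$, and for each $i\le k$ choose a path $Q_i$
from $a_i$ to $b_{i+1}$.  For $2\le i\le k$, let $\sigma(i)$ be the
least $j>i$ such that $b_j$ is higher than $b_i$, and let
$R_i=Q_{\sigma(i)-1}$.  The path $R_i$ starts lower than
$b_{\sigma(i)-1}$, which is no higher than $b_i$, and it ends at
$b_{\sigma(i)}$.  Hence $R_i$ has a point at level $h(b_i)$.

\medskip
\noindent
\textbf{Claim.}\quad For $2\le i\le k$, the path $R_i$ passes left of
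$b_i$.

\medskip
We use downward induction on $i$.  If $\sigma(i)=i+1$, then $R_i=Q_i$
contains an up-path of $p_i$, and we are done.  Otherwise, let $W$ be a
down-path of $p_i$.  By Proposition~\ref{pro:left}, $Q_i$ is left of
$W$, and so is its endpoint $b_{i+1}$.  Let $j_1=i+1$ and
$j_{s+1}=\sigma(j_s)$.  Whenever $i<j<\sigma(i)$, we have
$\sigma(j)\le\sigma(i)$.  So $j_{n+1}=\sigma(i)$ for some $n\ge1$, and
$R_{j_n}=R_i$.  None of $R_{j_1},\dots,R_{j_n}$ ends at $b_i$, so by
strictness none of them meets $W$.  If $s\le n$ and $b_{j_s}$ is left of
$W$, then $R_{j_s}$ is left of $W$ by the inductive hypothesis.  When
$s<n$, this puts $b_{j_{s+1}}$ left of $W$.  We conclude that $R_{j_n}$
is left of $W$, which proves the claim.

\medskip
Now let $j=\sigma(2)-1$, let $c=b_2$, and let $y$ be the point of
$R_2=Q_j$ at level $h(c)$.  We show that $c$ and $y$ witness that $p_1$
traps $\alpha(p_j)$.  We have $a_1\le c$ and $h(c)<h(b_1)$, and $y$ is
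left of $c$ by the claim.  By strictness, none of $Q_2,\dots,Q_k$
contains a point $x\ge a_1$.  In particular, $a_1\not\le y$.

Let $Z$ be an up-path of $p_1$.  It is disjoint from $Q_2,\dots,Q_k$.
Suppose that $y$ is left of $Z$.  Then $R_2$ is left of $Z$, and so is
$b_{\sigma(2)}$.  If $\sigma(2)\le k$, the claim shows that
$R_{\sigma(2)}$ is left of $Z$, and so is $b_{\sigma(\sigma(2))}$.
Continuing in this way, we find that $b_{k+1}=b_1$ is left of $Z$.  This
is false, since $p_1$ is a left pair.  So (T2) holds.

Finally, $h(b_j)\le h(y)$.  The path $E(p_j)$ is weakly left of $Q_j$ at
level $h(a_j)$, and by the choice of $z(p_j)$ it is weakly right of
$Q_j$ at level $h(b_j)$.  The two paths therefore meet at level at most
$h(y)$, and $\alpha(p_j)\le y$.  So (T1) holds.
\end{proof}

The next lemma is where the factor of~$2$ is saved.

\begin{lemma}\label{lem:sides}
Let $p$ be a left pair and $\tilde p$ a right pair with the same anchor
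$m$, where $h(m)>\eta$.  Then no minimal element is trapped by both $p$
and $\tilde p$.
\end{lemma}

\begin{proof}
Suppose that both trap $m'$.  Write $p=(a,b)$,
$\tilde p=(\tilde a,\tilde b)$, $E=E(p)$ and $\tilde E=E(\tilde p)$.
After a reflection, we may assume that $h(b)\le h(\tilde b)$.  Let $c$
and $y$ witness that $p$ traps $m'$, and let $Y$ be a path from $m'$ to
$y$.

By~\eqref{eqn:trap}, we have $m\not\le y$, so $Y$ is disjoint from $E$
and $\tilde E$.  Both of these paths have a point at every level of $Y$.
By (T2) and Proposition~\ref{pro:anchor}(2), $y$ is right of $E$.  Hence
$m'$ is right of $E$.  The reflected argument, applied to $\tilde p$ and
its own witnesses, shows that $m'$ is left of $\tilde E$.  Hence $y$ is
left of $\tilde E$.

Next we show that $c$ is weakly left of $\tilde E$.  If not, the point
of $\tilde E$ at level $h(c)$ is between an up-path of $p$ and a path
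from $a$ to $c$.  Since $h(m)\le h(a)$,
Proposition~\ref{pro:paths}(2) shows that $\tilde E$ contains a point
$w\ge a$ with $h(w)\le h(c)$.  Travel from $a$ to $w$ and then along
$\tilde E$ to level $h(b)$.  This gives an up-path of $p$ which passes
right of $y$, contrary to (T2).

So $c$ is right of $E$ and weakly left of $\tilde E$.  Let $V$ be a path
from $r(c)$ to $c$.  Since $c$ is accessible, $V$ starts lower than $m$.
It ends higher than $m$, and it does not contain $m$, which is minimal.
If $V$ passes left of $m$, then by Proposition~\ref{pro:anchor}(1) it
stays left of $E$.  If $V$ passes right of $m$, then by the reflected
statement it stays right of $\tilde E$.  In neither case can it end at
$c$.
\end{proof}

\begin{lemma}\label{lem:count}
Let $K$ be a set of minimal elements with levels above $\eta$.  Let
$\cgS$ be a set of hard pairs $(a,b)$ with $\lo(b)<\eta<h(a)$, each of
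which has its anchor either in $K$ or below level $\eta$.  Then $\cgS$
can be covered by $|K|+3$ reversible sets.
\end{lemma}

\begin{proof}
By~\eqref{eqn:trap}, a pair in $\cgS$ traps only elements above level
$\eta$.  So by Lemmas~\ref{lem:ac} and~\ref{lem:cycle}, the left pairs
in $\cgS$ with anchors below level $\eta$ form a reversible set.  The
same holds for the right pairs.

Define a graph $G_L$ on $K$ by joining $m$ and $m'$ when some left pair
in $\cgS$ with anchor $m$ traps $m'$.  Define $G_R$ in the same way,
using right pairs.  By~\eqref{eqn:trap}, these graphs have no loops, and
the trapped end of an edge is always its higher end.
Lemma~\ref{lem:sides} therefore shows that they have no common edge, and
Theorem~\ref{thm:NG} gives $\chi(G_L)+\chi(G_R)\le|K|+1$.  By
Lemmas~\ref{lem:ac} and~\ref{lem:cycle}, the left pairs in $\cgS$ whose
anchors lie in a given independent set of $G_L$ form a reversible set.
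The same holds for right pairs and $G_R$.  Thus $|K|+1$ further
reversible sets cover the rest of $\cgS$.
\end{proof}

Return to the setting of the reduction.  For $2\le i\le g$, choose a
level $\eta_i$, containing no element of $P$, which is above all of
$I_{i-1}$ and below all of $I_i$.  Every pair $(a,b)\in\cgS_i$ satisfies
$\lo(b)<\eta_i<h(a)$.  By~\eqref{eqn:anchor}, its anchor is either in
$I_i$ or below level $\eta_i$.  So Lemma~\ref{lem:count} shows that
\begin{equation}\label{eqn:three}
\cgS_i\text{ can be covered by }|I_i|+3\text{ reversible sets.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Use $g=\lceil t/k\rceil$ intervals, all of size $k$ except possibly the
last, which may be smaller.  By Theorem~\ref{thm:TW}, we may take
$d=2k+1$.  Then \eqref{eqn:reduction} and~\eqref{eqn:three} give
\[
\dim(P)\le(2k+1)+2+(t-k)+3(g-1)=t+k+3g.\qedhere
\]
\end{proof}

\subsection{Nests}

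To improve on~\eqref{eqn:three}, we will show that a large standard
example lying above level $\eta_i$ shields several minimal elements, and
that the pairs in $\cgS_i$ anchored at these elements can all be
reversed together.

A \textit{left nest} of size $n$ is a sequence of left pairs
$p_i=(a_i,b_i)$, $1\le i\le n$, with $h(a_1)<\dots<h(a_n)$ and
$a_i\le b_j$ whenever $i\ne j$.  Right nests are defined by reflection.
Fix a left nest of size $n\ge6$, and for $i\ne j$ choose a path
$W_{i,j}$ from $a_i$ to $b_j$.

Let $i<j$.  Then $W_{i,j}$ is a down-path of $p_j$, so $W_{j,i}$ is left
of $W_{i,j}$ at level $h(a_j)$.  If $b_j$ were higher than $b_i$, then
$W_{i,j}$ would contain an up-path of $p_i$, and
Proposition~\ref{pro:left} would put $W_{j,i}$ right of $W_{i,j}$ at
that level.  Hence
\[
h(a_1)<\dots<h(a_n)<h(b_n)<\dots<h(b_1),
\]
as in Kelly's construction.  In particular, $W_{j,i}$ contains an
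up-path of $p_j$.  By Proposition~\ref{pro:left}, the following hold
whenever $i<j$:
\begin{enumerate}
\item[(N1)] Every path starting at $a_j$ is left of $W_{i,j}$.
\item[(N2)] Every path ending at $b_j$ is right of $W_{j,i}$.
\end{enumerate}
The \textit{core} of the nest is the set of points, with levels from
$h(a_5)$ to $h(b_4)$, which are right of $W_{5,4}$ and left of
$W_{3,4}$.

\begin{lemma}\label{lem:core}
The following statements hold.
\begin{enumerate}
\item The minimal elements $r(a_6),\dots,r(a_n)$ belong to the core, and
their levels are strictly increasing.
\item If the anchor of a hard pair $(a,b)$ belongs to the core, then so
does $a$.
\item Let $\eta$ be less than $\lo(b_i)$ for every $i$.  Then the set of
all $(a,b)\in\Inc(P)$ with $a$ in the core and $\lo(b)<\eta$ is
reversible.
\end{enumerate}
\end{lemma}

\begin{proof}
We take the three statements in turn.

\smallskip
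\noindent
\textbf{Statement 1.}  Let $2\le i<j$.  By (N2), applied to the path
$W_{j,i}$, the element $a_j$ is right of $W_{i,i-1}$.  By (N1), it is
left of $W_{i,j}$.  Also $a_i\not\le a_j$, since $a_j\le b_i$.  So a path
from $r(a_j)$ to $a_j$ avoids both $W_{i,i-1}$ and $W_{i,j}$.  By
Proposition~\ref{pro:paths}(2), it starts higher than $a_i$, and it
starts right of $W_{i,i-1}$ and left of $W_{i,j}$.

Taking $i=j-1$ shows that $r(a_j)$ is higher than $r(a_{j-1})$.  Taking
$i=5$ shows that $r(a_j)$ is right of $W_{5,4}$ and left of $W_{5,j}$.
By (N1), $W_{5,j}$ is left of $W_{4,5}$, which is left of $W_{3,4}$.  So
$r(a_j)$ is in the core.

\smallskip
\noindent
\textbf{Statement 2.}  Let $X$ and $X'$ be the paths bounding the core
on the left and on the right, and let $p=(a,b)$ be a hard pair with
anchor in the core.  We will use only that $X$ and $X'$ start lower than
$\alpha(p)$ and have the same endpoint.  So by symmetry we may assume
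that $p$ is a left pair.  Let $E=E(p)$.

By Proposition~\ref{pro:anchor}(1), $E$ is disjoint from $X$.  Moreover,
$E$ does not meet $X'$ at level at most $h(a)$, as otherwise $X'$
followed by $E$ would be an admissible path starting lower than
$\alpha(p)$.  By Proposition~\ref{pro:paths}(3), the point of $E$ at
level $h(a)$ is in the core.  Since $a$ is weakly right of this point,
it remains to show that $a$ is left of $X'$.

Suppose not, and let $Z$ be an up-path of $p$ ending at $z(p)$.  If $X'$
met $E$ or $Z$ at level at least $h(a)$, we would again obtain an
admissible path starting lower than $\alpha(p)$.  So $X'$ is disjoint
from both.  Then $E$ stays in the core, and $z(p)$ is left of $X'$.  But
$Z$ starts right of $X'$, so $z(p)$ is right of $X'$.  This is a
contradiction.

\smallskip
\noindent
\textbf{Statement 3.}  We first show that every path $Y$ from a point of
the core to an element $c$ with $\lo(c)<\eta$ meets $W_{5,4}$.  Suppose
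that $Y$ does not.

We assert that $c$ is right of $W_{4,3}$ and left of $W_{2,3}$.  By
(N2), both $W_{5,4}$ and $W_{3,4}$ are right of $W_{4,3}$, and by (N1),
$W_{3,4}$ is left of $W_{2,3}$.  If $Y$ avoids $W_{3,4}$, then $c$ is in
the core by Proposition~\ref{pro:paths}(3), and the assertion follows.
Otherwise, let $w$ be a common point of $Y$ and $W_{3,4}$.  It is right
of $W_{4,3}$ and left of $W_{2,3}$.  Since $a_3\le w$, the part of $Y$
starting at $w$ avoids these two paths, both of which end at $b_3$.  The
assertion again follows from Proposition~\ref{pro:paths}(3).

By (N2), $W_{4,3}$ is right of $W_{3,2}$, which is right of $W_{2,1}$.
So $c$ is between $W_{2,1}$ and $W_{2,3}$.  A path from $r(c)$ to $c$
starts at level $\lo(c)<\eta<\lo(b_1)\le h(a_2)$, so it meets one of
these two paths by Proposition~\ref{pro:paths}(2).  Then $r(c)\le b_1$
or $r(c)\le b_3$, contrary to the choice of $\eta$.

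Now suppose that the set in Statement~3 contains a strict alternating
cycle $(x_1,y_1),\dots,(x_k,y_k)$.  For each $i$, there is a point $w_i$
on $W_{5,4}$ with $x_i\le w_i\le y_{i+1}$, where indices are read
cyclically.  Choose $i$ so that $w_i$ is lowest.  Then
$x_i\le w_i\le w_{i-1}\le y_i$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the intervals $I_1,\dots,I_g$ one after another, starting from
the lowest minimal element, and make each as long as possible subject to
$\se(P[I_i])\le21$.  By Theorem~\ref{thm:TW}, an interval with a single
element meets this requirement, so the intervals are non-empty.  By
Theorem~\ref{thm:se}, we may take $d=96\cdot21+672=2688$ in the
reduction.

Let $2\le i<g$.  We show that $\cgS_i$ can be covered by $|I_i|$
reversible sets.  Let $m$ be the lowest element of $I_{i+1}$.  By the
choice of $I_i$, the subposet $P[I_i\cup\{m\}]$ contains a copy of
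$S_{22}$.  Consider the $22$ pairs $(a_j,b_j)$ of this copy in the
diagram $\mmD$.  By Lemma~\ref{lem:easy}, at most three of them fail to
be hard.  So at least ten are left pairs or at least ten are right
pairs.  After a reflection and a relabeling, we obtain a left nest
$(a_1,b_1),\dots,(a_{10},b_{10})$ whose elements all belong to
$P[I_i\cup\{m\}]$.  In particular, $\lo(b_j)>\eta_i$ for every $j$.

By Lemma~\ref{lem:core}(1), the set $M=\{r(a_6),r(a_7),r(a_8),r(a_9)\}$
consists of four elements of the core, all lower than $r(a_{10})$.
Since $r(a_{10})\in I_i\cup\{m\}$, we have $M\subseteq I_i$.  By
Lemma~\ref{lem:core}(2) and~(3), the pairs in $\cgS_i$ with anchors in
$M$ form a reversible set.  By Lemma~\ref{lem:count} with $K=I_i-M$, the
other pairs in $\cgS_i$ can be covered by $(|I_i|-4)+3$ reversible sets.
This makes $|I_i|$ sets in all.

For the last interval, when $g\ge2$, we use~\eqref{eqn:three}.  Since
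$|I_1|\ge1$, inequality~\eqref{eqn:reduction} gives
\[
\dim(P)\le2688+2+(t-|I_1|)+3\le t+2692.\qedhere
\]
\end{proof}

\section{Closing Comments and Open Problems}\label{sec:close}

Together with the examples of Trotter and Wang, Theorem~\ref{thm:main}
shows that
\[
3\le f(t)-t\le2692\qquad\text{for all } t\ge2.
\]
By duality, the same bounds hold when $t$ counts maximal elements.
Nothing similar is true if only the cover graph is required to be
planar, since such posets can have one minimal element and arbitrarily
large dimension~\cite{Tro}.

We have not determined $f(t)$ exactly.  Our proof shows that
$f(t)\le t+d+4$, where $d$ is the largest dimension of a planar poset
with no subposet isomorphic to $S_{22}$, so any improvement in
Theorem~\ref{thm:se} lowers the constant.  This cannot bring it down
to~$3$, however, and we do not know whether $f(3)$ is $6$ or $7$.

\begin{question}
Is $f(t)=t+3$ for every $t\ge2$?
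\end{question}

For dimension in terms of the height $h$ of a planar poset, even the
leading coefficient is unknown.  There are examples of dimension at
least $4h/3-2$~\cite{JMW}, while the upper bound reported in~\cite{PD2}
has leading coefficient~$48$.  Most of that coefficient is lost in the
reduction to the singly constrained case.  It would be interesting to
know whether a reduction with additive cost, like the one used here, is
available for that problem.

\begin{thebibliography}{99}

\bibitem{BPSTT}
F. Barrera-Cruz, T. Prag, H. Smith, L. Taylor and W. T. Trotter,
Comparing Dushnik--Miller dimension, Boolean dimension and local
dimension, arXiv:1710.09467.

\bibitem{AFB}
C. Bir\'o, B. Bosek, H. C. Smith, W. T. Trotter, R. Wang and S. J. Young,
Planar posets that are accessible from below have dimension at most~$6$,
arXiv:1906.08145.

\bibitem{PD1}
H. S. Blake, J. Hodor, P. Micek, M. T. Seweryn and W. T. Trotter,
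Planarity and dimension~I, arXiv:2510.18603.

\bibitem{PD2}
H. S. Blake, J. Hodor, P. Micek, M. T. Seweryn and W. T. Trotter,
Planarity and dimension~II, arXiv:2607.09294.

\bibitem{DM}
B. Dushnik and E. W. Miller, Partially ordered sets,
\textit{Amer. J. Math.} \textbf{63} (1941), 600--610.

\bibitem{HSTWW}
D. M. Howard, N. Streib, W. T. Trotter, B. Walczak and R. Wang,
Dimension of posets with planar cover graphs excluding two long
incomparable chains, \textit{J. Combin. Theory Ser.~A} \textbf{164}
(2019), 1--23.

\bibitem{JMW}
G. Joret, P. Micek and V. Wiechert, Planar posets have dimension at most
linear in their height, \textit{SIAM J. Discrete Math.} \textbf{31}
(2017), 2754--2790.

\bibitem{Kel}
D. Kelly, On the dimension of partially ordered sets,
\textit{Discrete Math.} \textbf{35} (1981), 135--156.

\bibitem{NG}
E. A. Nordhaus and J. W. Gaddum, On complementary graphs,
\textit{Amer. Math. Monthly} \textbf{63} (1956), 175--177.

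\bibitem{ST}
N. Streib and W. T. Trotter, Dimension and height for posets with planar
cover graphs, \textit{European J. Combin.} \textbf{35} (2014), 474--489.

\bibitem{Tro}
W. T. Trotter, Order preserving embeddings of aographs, in
\textit{Theory and Applications of Graphs}, Lecture Notes in Math.
\textbf{642}, Springer, 1978, 572--579.

\bibitem{TM}
W. T. Trotter and J. I. Moore, The dimension of planar posets,
\textit{J. Combin. Theory Ser.~B} \textbf{22} (1977), 54--67.

\bibitem{TW}
W. T. Trotter and R. Wang, Planar posets, dimension, breadth and the
number of minimal elements, \textit{Order} \textbf{33} (2016), 333--346.

\end{thebibliography}

\end{document}
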